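\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ee{{\mathbf e}}
\def\CC{{\mathbb C}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\mm{{\mathfrak m}}
\def\uu{{\mathfrak u}}
\def\C{{\mathcal C}}
\def\Creg{{\mathcal C}^{\mathrm{reg}}}
\def\N{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\gl{{\mathrm{gl}}}
\def\so{{\mathrm{so}}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Regular commuting pairs and the Hilbert scheme of a simple Lie algebra}
\author{Claude}
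\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert scheme of a complex simple Lie algebra $\g$ is the set of
conjugacy classes of commuting pairs whose centralizer has minimal dimension.
Thomas conjectured that, after identifying some of its points, one obtains a
resolution of singularities of $(\h\times\h)/W$. We settle this conjecture
for every $\g$: it holds in type A and in no other type. We also classify the
pairs in question, that is, the smooth points of the commuting scheme, in
types B and C. As a corollary, in these types the Hilbert scheme of $\g$ maps
with finite fibres onto an open subset of a symplectic resolution, and we
determine this subset and all the fibres.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra of rank $r$, with adjoint group $G$,
Cartan subalgebra $\h$ and Weyl group $W$. By a theorem of R.~Richardson
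\cite{R}, the simultaneous centralizer of two commuting elements of $\g$ has
dimension at least $r$. The pair is called regular when equality holds. The
regular pairs are the smooth points of the commuting scheme, and the
codimension of their complement was computed by V.~Popov \cite{Po}.

Two classes of regular pairs are well understood. For matrices, M.~Neubauer
and D.~Saltman \cite{NS} showed that a commuting pair in $\gl_n$ is regular if
and only if it generates an algebra of dimension $n$. For arbitrary $\g$,
V.~Ginzburg \cite{G} studied the regular pairs whose orbit is stable under
separate rescalings of the two elements. These are the principal nilpotent
pairs. They form finitely many orbits, which were classified by A.~Elashvili
and D.~Panyushev \cite{EP}. In the classical case, R.~Yu \cite{Y} recovered
the classification from a description of centralizers by skew diagrams.

In his work on higher complex structures, A.~Thomas \cite{T} proposed the set
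$\Hilb(\g)$ of all orbits of regular pairs as the analogue for $\g$ of the
Hilbert scheme of points in the plane. It carries a Chow map to
$(\h\times\h)/W$, but it is not Hausdorff in general. Thomas conjectured
\cite[\S1.2]{T} that one can identify some of its points so that the Chow map
becomes a projective resolution of singularities.

We prove that this is possible if and only if $\g$ is of type A. The positive
half is a consequence of \cite{NS}. For the negative half, we show that such a
resolution has to be symplectic, and we count the components of its central
fibre in two ways. The McKay correspondence \cite{Ba,K} requires one component
for each elliptic conjugacy class of $W$, while a theorem of A.~Premet
\cite{Pr} allows at most one for each distinguished nilpotent orbit.

Types B and C are of particular interest, because there a symplectic
resolution does exist. To find out how much of it is covered by $\Hilb(\g)$,
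we classify all regular pairs in these types. It turns out that a commuting
pair in $\mathrm{sp}_{2n}$ or $\so_{2n+1}$ is regular if and only if it is
regular as a pair of matrices. Thomas had shown that pairs with a cyclic
vector are regular, and for principal nilpotent pairs the converse can be read
off from \cite{EP,Y}. A general pair has no grading, so there is no diagram to
work with. One feature of the description in \cite{Y} survives, however: pairs
of vectors in the common kernel, like pairs of corners of a diagram, give
elements of the centralizer. It follows that regular pairs with a large common
kernel have high codimension, and this contradicts the height bounds for
determinantal ideals. We do not classify the regular pairs in type D or in the
exceptional types, and this is not needed for the conjecture.

Section 1 contains the definitions and a general property of maps from
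$\Hilb(\g)$ to a resolution. Type A is treated in Section 2. In Sections 3
and 4 we prove the two opposite codimension estimates and obtain the
classification in types B and C. The conjecture is settled in Section 5, which
depends only on Sections 1 and 2. In Section 6 we describe $\Hilb(\g)$ in
types B and C.

\section{Generalities on regular commuting pairs}

For the moment, let $\g$ be reductive of rank $r$, with a non-degenerate
invariant symmetric form $\kappa$. Let $\C\subset\g\times\g$ be the variety of
commuting pairs. We write $Z(x)$ for the centralizer of $x$ in $\g$, and
$Z(\ee)=Z(x)\cap Z(y)$ for $\ee=(x,y)\in\C$. By \cite{R}, $\C$ is the closure
of $G\cdot(\h\times\h)$. So it is irreducible of dimension $\dim\g+r$, and
$\dim Z(\ee)\geq r$ for all $\ee\in\C$.

\begin{Definition}
A pair $\ee\in\C$ is {\bf regular} if $\dim Z(\ee)=r$. We denote by $\Creg$
the open set of regular pairs, and we set $\Hilb(\g)=\Creg/G$, with the
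quotient of the classical topology.
\end{Definition}

Consider the symplectic form
$\omega((a,b),(a',b'))=\kappa(a,b')-\kappa(b,a')$ on $\g\times\g$. The tangent
space $T_\ee$ of the commuting scheme at $\ee$ is defined by $[a,y]+[x,b]=0$.
Since
$$
\kappa(c,[a,y]+[x,b])=\omega\big(([c,x],[c,y]),(a,b)\big),
$$
it is the $\omega$-orthogonal of the tangent space $\g\cdot\ee$ of the orbit.
Hence $\dim T_\ee=\dim\g+\dim Z(\ee)$, and we obtain the following well-known
fact.

\begin{Lemma}\label{form}
The variety $\Creg$ is smooth. At each of its points, the restriction of
$\omega$ to $\Creg$ has kernel $\g\cdot\ee$ and rank $2r$.
\end{Lemma}

Now let $\g$ be simple, and set $X=(\h\times\h)/W$. By \cite{J}, restriction
of functions identifies $\CC[\C]^G$ with $\CC[X]$. This defines the Chow map
$\ch:\C\to X$, which sends a pair to the class of its pair of semisimple
parts. The fibre $\N=\ch^{-1}(0)$ is the variety of commuting pairs of
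nilpotent elements.

By a resolution of $X$ we mean a projective birational morphism $\pi:Y\to X$
with $Y$ smooth. The restriction of $\omega$ to $\h\times\h$ descends to a
dense open subset of $X$, and by \cite[Proposition 2.4]{Be} its pull-back
extends to a regular $2$-form $\omega_Y$ on $Y$. The resolution is
{\bf symplectic} if $\omega_Y$ is everywhere non-degenerate.

\begin{Proposition}\label{smooth}
Let $\pi:Y\to X$ be a resolution, and let $q:\Creg\to Y$ be a continuous map
such that $\pi\circ q=\ch$. Then $q$ is a smooth $G$-invariant morphism, each
fibre of $q$ is a finite union of orbits, and $\omega_Y$ is non-degenerate on
the image of $q$.
\end{Proposition}
\begin{proof}
On a dense Zariski open set, $q$ is the $G$-invariant morphism
$\pi^{-1}\circ\ch$. By Riemann's extension theorem $q$ is holomorphic. Being
also rational, it is a morphism, and it is $G$-invariant by density.

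Pull back $q^*\omega_Y$ and $\omega$ along the dominant map
$G\times(\h\times\h)\to\C$. On a dense open set both give the pull-back of
$\omega|_{\h\times\h}$ from the second factor; for $\omega$, this follows from
$G$-invariance and Lemma \ref{form}. So $q^*\omega_Y=\omega$ on $\Creg$. This
form has rank $2r=\dim Y$ at every point $\ee$. Hence $d_\ee q$ is surjective,
$\omega_Y$ is non-degenerate at $q(\ee)$, and $\ker d_\ee q=\g\cdot\ee$. In
particular every orbit is open in its fibre.
\end{proof}

We finish with some notation for modules. Let $R=\CC[\xi,\eta]$, and let
$\mm_p$ be the maximal ideal of $p\in\CC^2$. A commuting pair $\ee=(x,y)$ in
$\gl(V)$ makes $V$ an $R$-module, whose annihilator we denote by $\Ann(\ee)$.
We write $V=\bigoplus_pV_p$ for the decomposition into simultaneous
generalized eigenspaces. A module is {\bf cocyclic} if its linear dual is
cyclic. The zero module counts as cyclic.

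\section{Regular pairs in type A}

We use the following result.

\begin{Theorem}[\cite{NS}]\label{NS}
A commuting pair $\ee$ in $\gl(V)$ is regular if and only if $\Ann(\ee)$ has
colength $\dim V$. In this case $\End_R(V)=R/\Ann(\ee)$.
\end{Theorem}

Let $\g=\mathrm{sl}_n$, and let $H_\g\subset\Hilb^n(\CC^2)$ be the variety of
ideals of colength $n$ with barycentre $0$. By Fogarty's theorem \cite{F}, the
Hilbert--Chow morphism $\pi:H_\g\to X$ is a resolution.

\begin{Proposition}\label{typeA}
For $\g=\mathrm{sl}_n$, the map $\Ann:\Creg\to H_\g$ is a smooth surjective
morphism, and $\pi\circ\Ann=\ch$.
\end{Proposition}
\begin{proof}
By Theorem \ref{NS}, the evaluation map $R\to\End(V)$ has constant rank $n$ on
the smooth variety $\Creg$. So $\Ann$ is a morphism to $\Hilb^n(\CC^2)$. It
takes values in $H_\g$ and lifts $\ch$, because this holds on the dense set
where $x$ has distinct eigenvalues. It is smooth by Proposition \ref{smooth}.
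Finally, $I\in H_\g$ is the image of the pair defined by the module $R/I$.
\end{proof}

We claim no novelty for the next statement, but we include a short proof.

\begin{Proposition}\label{cocyclic}
A commuting pair in $\gl(V)$ is regular if and only if each $V_p$ is cyclic or
cocyclic.
\end{Proposition}
\begin{proof}
Since $\End_R(V)=\bigoplus_p\End_R(V_p)$, we may assume that $V=V_0$. The
``if'' part is then clear.

For any regular pair and any point $p$, let $a_p=\dim V/\mm_pV$, and let $b_p$
be the dimension of the socle of $V_p$. The $R$-endomorphisms killed by
$\mm_p$ are the linear maps from $V/\mm_pV$ to this socle. So, by Theorem
\ref{NS}, the socle of $R/\Ann(\ee)$ at $p$ has dimension $a_pb_p$.

Let $\ee$ be regular with $V=V_0$, and suppose that $a=a_0$ and $b=b_0$ are
both at least $2$. Set $I=\Ann(\ee)$ and $t=ab$. By the Hilbert--Burch
theorem, $I$ is generated near $0$ by the maximal minors of a $(t+1)\times t$
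matrix with entries in $\mm_0$. Adding a small non-zero constant to one entry
gives a flat deformation of $I$. Its minimal Hilbert--Burch matrix at $0$ has
size $t\times(t-1)$, so its socle at $0$ has dimension $t-1$. After a
translation, we obtain ideals $I'\in H_\g$ arbitrarily close to $I$, such that
$R/I'$ has a socle of dimension $t-1$ at a point $p$ close to $0$.

The map $\Ann$ is open, so $I'=\Ann(\ee')$ with $\ee'$ close to $\ee$. By
semicontinuity, the numbers $a'_p,b'_p$ attached to $\ee'$ satisfy
$a'_p\leq a$ and $b'_p\leq b$. Their product is therefore equal to $t$ or at
most $t-2$. This is a contradiction.
\end{proof}

\section{Centralizers and common kernels in types B and C}

In this section and the next, $V$ carries a non-degenerate form with
$(u,v)=\varepsilon(v,u)$, and $\g=\g(V)$ is the Lie algebra of this form.
Either $\varepsilon=1$ and $\dim V=2n+1$ (type B), or $\varepsilon=-1$ and
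$\dim V=2n$ (type C). The rank of $\g$ is $n$.

\begin{Definition}
For $\ee=(x,y)\in\C$, we set $K(\ee)=\ker x\cap\ker y$ and
$m(\ee)=\dim K(\ee)$.
\end{Definition}

We have $K(\ee)^\perp=xV+yV$. So $m(\ee)$ is the minimal number of generators
of $V_0$, and $V_0$ is cyclic if and only if $m(\ee)\leq1$.

For $s,s'\in V$, define $s*s'\in\g$ by
$$
(s*s')(v)=(s',v)s-\varepsilon(s,v)s'.
$$
This is the usual equivariant identification of $\g$ with $\Lambda^2V$ in type
B and with $S^2V$ in type C. Let $B(\ee)$ be the span of the $s*s'$ with
$s,s'\in K(\ee)$. Writing $m=m(\ee)$, we have
$$
B(\ee)\subset Z(\ee),\qquad \dim B(\ee)=m(m-\varepsilon)/2.
$$
When $\ee$ comes from skew diagrams, these are the elements attached to pairs
of corners in \cite[Theorem 2.9]{Y}.

\begin{Lemma}\label{rank}
Let $\ee\in\N$ be regular, and suppose that $m=m(\ee)\geq2$.
\begin{itemize}
\item[a)] In type C, we have $n\geq m(m+1)/2+1$.
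\item[b)] In type B, we have $n\geq m(m-1)/2$. If $m\leq3$, then
$n\geq m(m-1)/2+2$.
\end{itemize}
\end{Lemma}
\begin{proof}
Write $K=K(\ee)$. In both types $n=\dim Z(\ee)\geq\dim B(\ee)$.

a) If equality holds, then $x,y\in B(\ee)$, so $K^\perp=xV+yV\subset K$. Thus
$m\geq n=m(m+1)/2$, which is impossible.

b) Let $m\leq3$. It suffices to prove that $x$ and $y$ are linearly
independent modulo $B(\ee)$. Suppose that they are not. An invertible linear
substitution in $x,y$ changes neither $K$ nor $Z(\ee)$, so we may assume that
$y\in B(\ee)$.

Let $\lambda$ be the Jordan type of $x$, let $\lambda'$ be its transpose, and
let $b=\dim\ker x$. Then $b$ is odd and $b\geq m$, so $b\geq3$. By
\cite[\S6.1]{CM},
$$
\dim Z(x)=\frac12\Big(\sum_i{\lambda'_i}^2-\#\{i\mid\lambda_i\ \mathrm{odd}\}\Big)
\geq n+\frac{(b-1)^2}{2},
$$
and equality forces $\lambda'_2\leq1$. In particular $y\neq0$. Since
$m\leq3$, we can write $y=s*s'$, where $s,s'$ span a plane $S\subset K$. As
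$yK=0$, the plane $S$ is isotropic. As $y$ has rank $2$, we have $b\leq m+2$,
so $b\in\{3,5\}$.

The algebra $Z(x)$ preserves $\ker x$. Hence $[Z(x),y]$ lies in the span of
$S*\ker x$, which has dimension $2b-3$, and
$$
\dim Z(\ee)=\dim Z(x)-\dim[Z(x),y]\geq\dim Z(x)-(2b-3).
$$
If $b=5$, this is at least $n+8-7$. If $b=3$ and $\lambda\neq(2n-1,1,1)$, then
$\dim Z(x)\geq n+4$ because orbits have even dimension, and we get at least
$n+4-3$. Both contradict regularity.

There remains $\lambda=(2n-1,1,1)$. Here $n\geq2$, since $V$ contains an
isotropic plane. The form has rank $2$ on the $3$-dimensional space $\ker x$,
which therefore contains exactly two isotropic planes. So $Z(x)$ preserves
$S$, and $[Z(x),y]\subset\CC y$. Again $\dim Z(\ee)\geq n+1$, a contradiction.
\end{proof}

Let $\N_j$ be the set of regular pairs $\ee\in\N$ with $m(\ee)\geq j$.

\begin{Lemma}\label{nilp}
We have $\dim\N_2\leq\dim\g-1$ and $\dim\N_3\leq\dim\g-2$. If $\g=\so_7$, then
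$\dim\N_2\leq\dim\g-2$.
\end{Lemma}
\begin{proof}
Let $x\in\g$ be nilpotent, with $f_j$ Jordan blocks of size $j$. We recall the
structure of $Z(x)$, see \cite[Chapters 5 and 6]{CM}. There is an orthogonal
$x$-stable decomposition $V=\bigoplus_jV^{(j)}$, where $V^{(j)}$ is a sum of
blocks of size $j$. The space $M_j=\ker x\cap V^{(j)}$ has dimension $f_j$ and
carries a symmetric or alternating form, and the reductive part of $Z(x)$ is
$\bigoplus_j\g(M_j)$. Its rank is $\rho(x)=\sum_j\lfloor f_j/2\rfloor$. The
nilpotent elements of $Z(x)$ form an irreducible variety of codimension
$\rho(x)$. So the pairs of $\N$ whose first element is conjugate to $x$ form
an irreducible set of dimension $\dim\g-\rho(x)$. Since there are finitely
many nilpotent orbits, we need only consider $\rho(x)\leq1$.

An element $y\in Z(x)$ acts on $\ker x=\bigoplus M_j$ by a block triangular
matrix with diagonal blocks in $\g(M_j)$, and $y$ is nilpotent if and only if
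these blocks are. All such matrices occur. Indeed, for $i<j$, any linear map
$M_i\to M_j$ extends to a map $a:V^{(i)}\to V^{(j)}$ commuting with $x$. Its
adjoint $a^*$ kills $M_j=x^{j-1}V^{(j)}$, and $a-a^*\in Z(x)$. Now $m(x,y)$ is
the corank of $y$ on $\ker x$. Note that the corank of a strictly upper
triangular matrix is at most one plus the number of zeros on its
superdiagonal.

If $\rho(x)=0$, then $y$ acts by an arbitrary strictly triangular matrix. So
the condition $m(x,y)\geq j$ has codimension at least $j-1$.

If $\rho(x)=1$, then one of the $f_j$ is $2$ or $3$, and the others are at
most $1$. Each $\g(M_j)$ other than $\so_2$ contains a nilpotent element with
a single Jordan block. So we can choose $y$ strictly triangular with no zero
on the superdiagonal, or with only one if $\so_2$ occurs. A general nilpotent
$y$ thus has $m(x,y)=1$ in the first case and $m(x,y)\leq2$ in the second.
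This proves the first two inequalities.

Let $\g=\so_7$. If $\rho(x)=0$, then $x$ has type $(7)$ and $m(x,y)=1$. It
remains to see that there is no regular pair in $\N$ for which the reductive
part of $Z(x)$ is $\so_2$, that is, for which $x$ has type $(5,1,1)$ or
$(3,3,1)$. In both cases $y$ lies in the nilpotent radical $\uu$ of $Z(x)$.
For $(5,1,1)$, the algebra $\uu$ is spanned by $x$, $x^3$ and $M_5*M_1$. It is
abelian, so $\dim Z(\ee)\geq4$. For $(3,3,1)$, the grading given by an
$\mathrm{sl}_2$-triple is $\uu=\uu_2\oplus\uu_4$, with $\dim\uu_2=5$ and
$\dim\uu_4=1$. As $[y,\uu]\subset\uu_4$, we get $\dim Z(\ee)\geq5$.
\end{proof}

For an arbitrary $\ee\in\C$, the form puts $V_p$ and $V_{-p}$ in duality. So
$V_0$ is non-degenerate, and $\g_0=\g(V_0)$ is again of type B or C. If
$\ee_0$ denotes the restriction of $\ee$ to $V_0$, then
\begin{equation}\label{split}
Z(\ee)\simeq Z_{\g_0}(\ee_0)\oplus\bigoplus_{\{p,-p\},\ p\neq0}\End_R(V_p).
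\end{equation}
Hence $\ee$ is regular if and only if $\ee_0$ is regular in $\g_0$ and the
restriction of $\ee$ to $V_p$ is regular in $\gl(V_p)$ for all $p\neq0$.

\begin{Proposition}\label{lower}
Let $\Sigma$ be an irreducible closed subset of $\Creg$ on which the generic
value of $m(\ee)$ is $m\geq2$. If $m=2$, then $\codim\Sigma\geq5$. If
$m\geq3$, then $\codim\Sigma\geq m+4$ in type B and $\codim\Sigma\geq m+5$ in
type C.
\end{Proposition}
\begin{proof}
Let $k$ be the rank of $\g_0$ at a general point of $\Sigma$. Choosing one
point in each pair $\{p,-p\}$, we see that a general point of $\Sigma$ is
conjugate into a fixed Levi subalgebra ${\mathfrak l}=\gl_{n-k}\oplus\g_0$,
with its second component in $\N_m(\g_0)$. If
$\dim\N_m(\g_0)\leq\dim\g_0-c$, then
$$
\dim\Sigma\leq(\dim\g-\dim{\mathfrak l})+(\dim\gl_{n-k}+n-k)+(\dim\g_0-c).
$$
That is, $\codim\Sigma\geq k+c$. We now apply Lemmas \ref{rank} and \ref{nilp}
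to $\g_0$.

In type C we have $k+c\geq m(m+1)/2+2$. This equals $5$ for $m=2$, and it is
at least $m+5$ for $m\geq3$.

In type B with $m=2$, we have $k\geq3$. We can take $c=2$ if $k=3$, and $c=1$
otherwise, so $k+c\geq5$. For $m\geq3$ we take $c=2$. If $m=3$, then $k\geq5$
and $k+c\geq7$. If $m\geq4$, then $k+c\geq m(m-1)/2+2\geq m+4$.
\end{proof}

\section{Classification of regular pairs in types B and C}

Let $\Psi$ be an $a\times b$ matrix over a Noetherian local ring, with
$a\geq b$ and with entries in the maximal ideal. Let $I_t(\Psi)$ be the ideal
of its $t\times t$ minors, where $1\leq t\leq b$. We need two height bounds.
The first, due to Macaulay, is that every minimal prime of $I_b(\Psi)$ has
height at most $a-b+1$. The second is due to W.~Bruns \cite{Br}: if
$I_{t+1}(\Psi)=0$, then $I_t(\Psi)$ has height at most $a+b-2t+1$.

\begin{Proposition}\label{upper}
Let $\Sigma$ be an irreducible component of
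$\{\ee\in\Creg\mid m(\ee)\geq2\}$, and let $m$ be the generic value of
$m(\ee)$ on $\Sigma$. Then $\codim\Sigma\leq m+3$ in type B and
$\codim\Sigma\leq m+4$ in type C. If $m=2$, then $\codim\Sigma\leq4$.
\end{Proposition}
\begin{proof}
Give $V\oplus V$ the non-degenerate form
$$
\beta((u,v),(u',v'))=(u,v')-(v,u'),
$$
which is symmetric in type C. For $(x,y)\in\C$, the map
$\Phi:V\to V\oplus V$, $v\mapsto(xv,yv)$, has kernel $K(x,y)$. Its image is
isotropic, because $\beta(\Phi v,\Phi v')=-(v,[x,y]v')=0$.

Let $\ee\in\Creg$, with local ring $\OO$, and write $V=K(\ee)\oplus V'$. Over
$\OO$, the module $E=\Phi(V'\otimes\OO)$ is an isotropic direct summand of
rank $\dim V'$. So $E^\perp/E$ is free of rank $2m(\ee)$, with a
non-degenerate form, and $\Phi$ induces a map
$$
\Psi:K(\ee)\otimes\OO\longrightarrow E^\perp/E
$$
with isotropic image. This is a $2m(\ee)\times m(\ee)$ matrix which vanishes
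at $\ee$. At each point near $\ee$, the kernels of $\Phi$ and $\Psi$ have the
same dimension. By Lemma \ref{form}, $\OO$ and its completion $\widehat\OO$
are regular local rings, hence factorial. In type C, the quadratic form on
$E^\perp/E$ becomes split over $\widehat\OO$.

Take for $\ee$ a general point of $\Sigma$. Near $\ee$, the set $\Sigma$ is
the zero set of $I_{m-1}(\Psi)$.

\noindent{\bf Type B.} For every commuting pair, $V_0$ has odd dimension, so
the common kernel is non-zero. Thus $I_m(\Psi)=0$, and Bruns's bound gives
$$
\codim\Sigma\leq2m+m-2(m-1)+1=m+3.
$$

\noindent{\bf Type C.} Let $D\supset\Sigma$ be an irreducible component of the
set of regular pairs with non-zero common kernel. Near $\ee$, this set is
defined by $I_m(\Psi)$. If $D=\Sigma$, then Macaulay's bound gives
$\codim\Sigma\leq m+1$. Otherwise the common kernel has dimension $1$ at a
general point of $D$. At such a point, the construction above gives a vector
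$(a,b)$ with $ab=0$ in the completed local ring, and $D$ is its zero set. One
of $a,b$ is zero, so $\codim D\leq1$. Bruns's bound in the local ring of $D$
at $\ee$ now gives $\codim\Sigma\leq1+(m+3)$.

\noindent{\bf The case $m=2$.} We claim that, in suitable bases over
$\widehat\OO$, the eight entries of $\Psi$ can be arranged in a $2\times4$
matrix of rank at most $1$. In type B, take the transpose of $\Psi$. In type
C, identify the split quadratic module of rank $4$ with the $2\times2$
matrices and the determinant. The columns of $\Psi$ become two matrices
$\Psi_1,\Psi_2$, all of whose linear combinations are singular. Over the
fraction field, either their images lie in a common line or they have a common
kernel vector. So one of $(\Psi_1\ \Psi_2)$ and $(\Psi_1^t\ \Psi_2^t)$ has
rank at most $1$, as claimed.

Since $\widehat\OO$ is factorial, such a matrix is of the form $(a_ib_j)$.
Therefore
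$$
I_1(\Psi)\widehat\OO=(a_1,a_2)\cdot(b_1,b_2,b_3,b_4).
$$
One of the two factors is a proper ideal, and it has height at most $4$ by
Krull's theorem. Hence $\codim\Sigma\leq4$.
\end{proof}

\begin{Theorem}\label{classif}
Let $\g=\g(V)$ be of type B or C, and let $\ee$ be a commuting pair in $\g$.
The following conditions are equivalent:
\begin{itemize}
\item[a)] $\ee$ is regular in $\g$;
\item[b)] $V_0$ is cyclic, and $V_p$ is cyclic or cocyclic for each $p\neq0$;
\item[c)] $\ee$ is regular in $\gl(V)$;
\item[d)] $\Ann(\ee)$ has colength $\dim V$.
\end{itemize}
\end{Theorem}
\begin{proof}
Propositions \ref{lower} and \ref{upper} are incompatible for every $m\geq2$.
So $m(\ee)\leq1$ for all $\ee\in\Creg$. Together with \eqref{split} and
Proposition \ref{cocyclic}, this shows that a) implies b). Next, b) implies c)
by Proposition \ref{cocyclic}, and c) is equivalent to d) by Theorem \ref{NS}.

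Finally, $\End_R(V)=Z(\ee)\oplus Z^+$, where $Z^+$ is the self-adjoint part.
For a general pair in $\C$ we have $\dim Z^+=\dim V-n$. By semicontinuity,
$\dim Z^+\geq\dim V-n$ for all pairs. Hence c) implies a).
\end{proof}

\begin{Remark}
1. The annihilator of a principal nilpotent pair is a monomial ideal. In types
B and C, the theorem shows that $V$ is both cyclic and cocyclic, so the
diagram of this ideal is a rectangle. This agrees with \cite{EP} and
\cite[Corollary 6.1]{Y}.

2. Pairs with $m(\ee)=2$ can come as close to being regular as possible. The
near rectangular diagrams in \cite[Theorems 6.7 and 6.8]{Y} give such pairs
with $\dim Z(\ee)=n+1$.

3. The theorem does not extend to type D. As observed in \cite{T}, if $x$ is
regular nilpotent in $\so_{2n}$, then $(x,0)$ is regular but has no cyclic
vector.
\end{Remark}

\section{Thomas's conjecture}

Let $\g$ be any simple Lie algebra. The conjecture of \cite[\S1.2]{T} asks for
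a smooth projective variety, obtained from $\Hilb(\g)$ by identifying points,
on which the Chow map is a resolution. Since $X$ is affine, ``projective''
must be understood relative to $X$. We put no restriction on the
identifications.

\begin{Definition}
A {\bf smooth model} of $\Hilb(\g)$ is a resolution $\pi:Y\to X$ together with
a continuous surjection $q:\Hilb(\g)\to Y$ such that $\pi\circ q=\ch$.
\end{Definition}

Recall that an element of $W$ is elliptic if it fixes no non-zero vector of
$\h$, and that a nilpotent element of $\g$ is distinguished if its centralizer
consists of nilpotent elements. Let $c(W)$ be the number of elliptic conjugacy
classes, and let $d(\g)$ be the number of distinguished nilpotent orbits. We
use the following two results.

\begin{Theorem}[\cite{Pr}]\label{premet}
The irreducible components of $\N$ are the closures of the sets
$G\cdot(\{x\}\times Z(x))$, where $x$ runs through representatives of the
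$d(\g)$ distinguished nilpotent orbits. They have dimension $\dim\g$.
\end{Theorem}

\begin{Theorem}[\cite{Ba,K}]\label{mckay}
If $\pi:Y\to X$ is a symplectic resolution, then $\pi^{-1}(0)$ has exactly
$c(W)$ irreducible components of dimension $r$.
\end{Theorem}

The second statement is the top degree of the McKay correspondence. The latter
says that the Betti number $b_{2i}$ of $\pi^{-1}(0)$ is the number of classes
of elements of $W$ whose fixed space in $\h$ has codimension $i$.

\begin{Lemma}\label{count}
If $\g$ is not of type A, then $d(\g)<c(W)$.
\end{Lemma}
\begin{proof}
We use the standard lists of \cite[Chapter 8]{CM} and \cite{GP}. The elliptic
classes correspond to the partitions of $n$ in types $B_n$ and $C_n$
($n\geq2$), and to the partitions of $n$ with an even number of parts in type
$D_n$ ($n\geq4$).

In type $C_n$, the distinguished orbits correspond to the partitions of $n$
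into distinct parts, and the inequality is clear.

In types $B_n$ and $D_n$, they correspond to the partitions
$\lambda_1>\dots>\lambda_l$ of $2n+1$, respectively $2n$, into distinct odd
parts. Set $\mu_i=(\lambda_i+(-1)^i)/2$. This is a weakly decreasing sequence
with sum $n$. In type D, $l$ is even and all $\mu_i$ are positive. In type B,
$l$ is odd and only $\mu_l$ can vanish. So $\lambda\mapsto\mu$ is an injection
into the set of elliptic classes. If $l\geq3$, then $\mu_2-\mu_3\geq2$. Hence
the image misses $(1^n)$ in type B and $(n-3,1,1,1)$ in type D.

For the exceptional types, the numbers are as follows.
$$
\begin{array}{c|ccccc}
&G_2&F_4&E_6&E_7&E_8\\ \hline
d(\g)&2&4&3&6&11\\
c(W)&3&9&5&12&30
\end{array}
$$
This completes the proof.
\end{proof}

\begin{Theorem}\label{main}
Let $\g$ be a complex simple Lie algebra. Then $\Hilb(\g)$ has a smooth model
if and only if $\g$ is of type A.
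\end{Theorem}
\begin{proof}
In type A, Proposition \ref{typeA} gives the model $H_\g$. The map $\Ann$ is
open, so $H_\g$ even carries the quotient topology.

Conversely, let $(Y,q)$ be a smooth model, and regard $q$ as a map on $\Creg$.
As $q$ is surjective, Proposition \ref{smooth} shows that $q$ is a morphism
and that $Y$ is symplectic. Moreover,
$$
\pi^{-1}(0)=q(\N\cap\Creg).
$$
By Theorem \ref{premet}, this variety has at most $d(\g)$ irreducible
components. By Theorem \ref{mckay}, it has at least $c(W)$. So $\g$ is of type
A by Lemma \ref{count}.
\end{proof}

\begin{Remark}
In types D, E, F and G, one can also conclude from Proposition \ref{smooth}
and the fact that $X$ has no symplectic resolution \cite{GK,Go}. That argument
is not available in types B and C.
\end{Remark}

\section{The Hilbert scheme in types B and C}

We return to the notation of Section 3, and set $N=\dim V$. Let $\sigma$ be
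the involution $p\mapsto-p$ of $\CC^2$. Its fixed locus in $\Hilb^N(\CC^2)$ is
smooth and symplectic. Let $H_\g$ be the connected component which contains
the reduced schemes $\{\pm p_1,\dots,\pm p_n\}$ in type C, and
$\{0,\pm p_1,\dots,\pm p_n\}$ in type B. The normalization of its image in
$S^N\CC^2$ is $X$. We thus obtain the well-known symplectic resolution
$\pi:H_\g\to X$.

For $I\in H_\g$, write $R/I=\bigoplus_pA_p$ for the decomposition into local
algebras. The involution $\sigma$ acts on $A_0$.

\begin{Definition}
Let $U_\g$ be the set of $I\in H_\g$ such that either $A_0=0$, or $A_0$ is
Gorenstein and $\sigma$ acts on its socle by $\varepsilon$. Let $\nu(I)$ be
the number of pairs $\{p,-p\}$ of non-zero points of the support of $R/I$ at
which $A_p$ is not Gorenstein.
\end{Definition}

\begin{Theorem}\label{image}
Let $\g$ be of type B or C. Then $\Ann:\Creg\to H_\g$ is a smooth morphism
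with image $U_\g$, and its fibre over $I\in U_\g$ consists of exactly
$2^{\nu(I)}$ orbits.
\end{Theorem}
\begin{proof}
By Theorem \ref{classif}, $\Ann(\ee)$ has colength $N$ for every regular pair.
As in Proposition \ref{typeA}, it follows that $\Ann$ is a morphism to $H_\g$
which lifts $\ch$. It is smooth by Proposition \ref{smooth}.

Fix $I\in H_\g$. The orbits over $I$ correspond to the isometry classes of
modules with annihilator $I$ which satisfy Theorem \ref{classif} b). In type
B, we use here that $\mathrm{O}(V)=\mathrm{SO}(V)\times\{\pm1\}$.

For $p\neq0$, the module $V_p\oplus V_{-p}$ and its form are determined by
$V_p$, which can be either $A_p$ or its linear dual. These two modules are
isomorphic if and only if $A_p$ is Gorenstein. This gives $2^{\nu(I)}$
choices.

At the origin we must have $V_0\simeq A_0$. The bilinear forms on $A_0$ for
which $\xi$ and $\eta$ are skew-adjoint are the forms
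$(a,b)=t(\sigma(a)b)$, where $t$ is a linear form. Such a form is
$\varepsilon$-symmetric if and only if $t\circ\sigma=\varepsilon t$. For
$A_0\neq0$, it is non-degenerate if and only if $A_0$ is Gorenstein and $t$
does not vanish on the socle. So a suitable form exists precisely when
$I\in U_\g$. Any two suitable linear forms are related by $t'(a)=t(ua)$, where
$u$ is a $\sigma$-invariant unit. Multiplication by a $\sigma$-invariant
square root of $u$ is then an isometry between the two forms.
\end{proof}

\begin{Corollary}\label{zero}
In types $B_n$ and $C_n$, the map $\Ann$ identifies the set of orbits of
regular pairs of nilpotent elements with $U_\g\cap\pi^{-1}(0)$. This variety
has $d(\g)$ irreducible components, all of dimension $n$. In particular
$U_\g\neq H_\g$ for $n\geq2$.
\end{Corollary}
\begin{proof}
We have $\nu=0$ on $\pi^{-1}(0)$. So $\N\cap\Creg\to U_\g\cap\pi^{-1}(0)$ is a
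smooth surjection whose fibres are single orbits, of dimension $\dim\g-n$. If
$x$ is distinguished, then $\rho(x)=0$, and the proof of Lemma \ref{nilp}
shows that $m(x,y)=1$ for general $y\in Z(x)$. Thus every component of $\N$
meets $\Creg$. We conclude by Theorems \ref{premet} and \ref{mckay} and Lemma
\ref{count}.
\end{proof}

\begin{Example}
Let $\g=\mathrm{sp}_4$. The ideal $I=(\xi^2,\eta^2)$ is the limit of the
ideals $(\xi^2-t,\eta^2-t)$, so it lies in $H_\g$. The algebra $R/I$ is
Gorenstein, but its socle $\CC\xi\eta$ is $\sigma$-invariant. So $I$ is not
the annihilator of a regular pair in $\g$. Here $\pi^{-1}(0)$ has two
components of dimension $2$, and $U_\g$ meets only one of them.
\end{Example}

Finally, in these types the conjecture cannot be repaired by allowing
singularities, as long as points are identified only in finite sets.

\begin{Corollary}
Let $\g$ be of type $B_n$ or $C_n$ with $n\geq2$, and let $Y$ be a normal
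variety, proper and birational over $X$. There is no surjective morphism
$q:\Creg\to Y$ over $X$ whose fibres are finite unions of orbits.
\end{Corollary}
\begin{proof}
Suppose that $q$ exists. Its two pull-backs to the smooth scheme
$\Creg\times_{U_\g}\Creg$ agree on a dense open set, hence everywhere. So $q$
descends along $\Ann$ to a surjective birational morphism $U_\g\to Y$ with
finite fibres. By Zariski's main theorem, this is an isomorphism. Then $U_\g$
is proper over $X$, so it is closed as well as open in $H_\g$. This
contradicts Corollary \ref{zero}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} V.~Batyrev, {\it Non-Archimedean integrals and stringy Euler
numbers of log-terminal pairs}, J. Eur. Math. Soc. {\bf 1} (1999), 5--33.

\bibitem{Be} A.~Beauville, {\it Symplectic singularities}, Invent. Math.
{\bf 139} (2000), 541--549.

\bibitem{Br} W.~Bruns, {\it The Eisenbud--Evans generalized principal ideal
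theorem and determinantal ideals}, Proc. Amer. Math. Soc. {\bf 83} (1981),
19--24.

\bibitem{CM} D.~Collingwood and W.~McGovern, {\it Nilpotent orbits in
semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{EP} A.~Elashvili and D.~Panyushev, {\it A classification of the
principal nilpotent pairs in simple Lie algebras and related problems},
J. London Math. Soc. {\bf 63} (2001), 299--318.

\bibitem{F} J.~Fogarty, {\it Algebraic families on an algebraic surface},
Amer. J. Math. {\bf 90} (1968), 511--521.

\bibitem{GP} M.~Geck and G.~Pfeiffer, {\it Characters of finite Coxeter groups
and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{G} V.~Ginzburg, {\it Principal nilpotent pairs in a semisimple Lie
algebra I}, Invent. Math. {\bf 140} (2000), 511--561.

\bibitem{GK} V.~Ginzburg and D.~Kaledin, {\it Poisson deformations of
symplectic quotient singularities}, Adv. Math. {\bf 186} (2004), 1--57.

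\bibitem{Go} I.~Gordon, {\it Baby Verma modules for rational Cherednik
algebras}, Bull. London Math. Soc. {\bf 35} (2003), 321--336.

\bibitem{J} A.~Joseph, {\it On a Harish-Chandra homomorphism}, C. R. Acad.
Sci. Paris S\'er. I {\bf 324} (1997), 759--764.

\bibitem{K} D.~Kaledin, {\it McKay correspondence for symplectic quotient
singularities}, Invent. Math. {\bf 148} (2002), 151--175.

\bibitem{NS} M.~Neubauer and D.~Saltman, {\it Two-generated commutative
subalgebras of $M_n(F)$}, J. Algebra {\bf 164} (1994), 545--562.

\bibitem{Po} V.~Popov, {\it Irregular and singular loci of commuting
varieties}, Transform. Groups {\bf 13} (2008), 819--837.

\bibitem{Pr} A.~Premet, {\it Nilpotent commuting varieties of reductive Lie
algebras}, Invent. Math. {\bf 154} (2003), 653--683.

\bibitem{R} R.~Richardson, {\it Commuting varieties of semisimple Lie algebras
and algebraic groups}, Compositio Math. {\bf 38} (1979), 311--327.

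\bibitem{T} A.~Thomas, {\it Generalized punctual Hilbert schemes and
$\g$-complex structures}, arXiv:1910.08504.

\bibitem{Y} R.~W.~T.~Yu, {\it Centralizers of distinguished nilpotent pairs
and related problems}, J. Algebra {\bf 252} (2002), 167--194.

\end{thebibliography}

\end{document}
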